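\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Loewner equation for two slits at a branch point:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let two disjoint slits start at the same boundary point of the unit disk or of a circular slit disk. Call them compatible if their joint Loewner flow is differentiable at $t=0$ whenever the two single-slit flows are. B\"ohm and Schlei\ss inger proved that this holds if both slits have a nontangential direction at the base point.

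We show that if the first slit has such a direction and the second is arbitrary, then the slits are compatible if and only if the rescalings of the second converge in the kernel sense. We also show that two quasislits are compatible if and only if both have a direction or they are asymptotic to each other. Finally, we determine all the ways in which the speed of the joint flow can depend on the speeds of the two slits.
\end{abstract}

\section{Introduction and results}

\subsection{The main results}

\noindent\textbf{The problem}\medskip

Let $\Omega$ be the unit disk $\D$ or, more generally, a circular slit disk, that is, $\D$ minus finitely many disjoint circular arcs centered at $0$. A \emph{slit} is a set $\Gamma=\gamma(0,T]\subset\Omega\setminus\{0\}$, where $\gamma$ is a simple curve with $\gamma(0)\in\partial\D$.

Let $\gamma_1,\gamma_2$ parametrize two disjoint slits $\Gamma_1,\Gamma_2$. We write $g_t$ for the conformal map of $\Omega\setminus(\gamma_1[0,t]\cup\gamma_2[0,t])$ onto a circular slit disk which sends the outer boundary to $\partial\D$ and satisfies $g_t(0)=0$, $g_t'(0)>0$. Put $c(t)=\log g_t'(0)$, and let $c_j(t)$ be the same quantity for the domain $\D\setminus\gamma_j[0,t]$. By Loewner's theorem, the flow of the single slit $\gamma_j$ is differentiable at $t_0$ exactly when $\dot c_j(t_0)$ exists. Then $\gamma_j$ is called a \emph{Loewner parametrization at $t_0$}.

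B\"ohm and Schlei\ss inger \cite{BS} proved that if $\gamma_1(t_0)\ne\gamma_2(t_0)$, then $t\mapsto g_t$ is differentiable at $t_0$ if and only if both curves are Loewner parametrizations at $t_0$. They also showed that both implications can fail at a \emph{branch point}, where $t_0=0$ and $\gamma_1(0)=\gamma_2(0)=p$. We consider this case from now on.

\begin{definition}
The slits $\Gamma_1,\Gamma_2$ are \emph{compatible} if $t\mapsto g_t$ is differentiable at $0$ for every choice of Loewner parametrizations at $0$. We write $b_j=\dot c_j(0)$.
\end{definition}

The geometry at $p$ is best described in the upper half-plane $\Ha$. A \emph{compact hull} is a bounded, relatively closed set $K\subset\Ha$ such that $\Ha\setminus K$ is simply connected. Its half-plane capacity is defined by the expansion
\[
g_K(iy)=iy+\frac{\hcap K}{iy}+o(1/y),\qquad y\to\infty,
\]
of the normalized conformal map $g_K\colon\Ha\setminus K\to\Ha$. For compact hulls $K_n$ with bounded capacities, $K_n\to K$ means that $\Ha\setminus K_n\to\Ha\setminus K$ in the sense of kernel convergence with respect to points of large imaginary part. Such limits $K$ will be called \emph{hulls}. They may be empty or unbounded, and $g_K$ and $\hcap K$ are defined for them in the same way. We write $K\vee L$ for the complement in $\Ha$ of the component of $\Ha\setminus(K\cup L)$ that contains all points of large imaginary part.

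The map $z\mapsto-i\log(z/p)$ sends an initial piece of $\Gamma_j$ to a slit in $\Ha$ starting at $0$. Let $\eta_j$ be its parametrization with $\hcap\eta_j(0,r]=r$, and put
\[
\Gamma_j^r:=\frac1{\sqrt r}\,\eta_j(0,r].
\]

\begin{definition}
The slit $\Gamma_j$
\begin{itemize}
\item has \emph{direction} $\alpha\in[0,\pi]$ if $\arg\eta_j(r)\to\alpha$ as $r\to0$;
\item is \emph{nontangential} if $\arg\eta_j(r)$ stays away from $0$ and $\pi$;
\item has the \emph{tangent hull} $T_j$ if $\Gamma^r_j\to T_j$ as $r\to0$.
\end{itemize}
\end{definition}

\begin{thmA}[{\cite[Theorem 3 and Corollary 7]{BS}}]
Two slits with directions in $(0,\pi)$ are compatible. For $b_1,b_2>0$ one has $\max\{b_1,b_2\}\le\dot c(0)<b_1+b_2$.
\end{thmA}

Directions are related to square root behavior of driving functions \cite{Sch}, and Healey and Menon \cite{HM} use such driving functions to generate branching slits with prescribed angles. Murayama \cite[Remark 8.8]{Mu1} names branch points as an obstacle to characterizing the solutions of the multiple-slit equation. As far as we know, Theorem A has remained the only criterion for compatibility, and no geometric necessary condition has been given.

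\bigskip\noindent\textbf{Criteria for compatibility}\medskip

Our main result removes the hypothesis on the second slit from Theorem A and gives an equivalence.

\begin{theorem}\label{main}
Let $\Gamma_1$ have a direction $\alpha\in(0,\pi)$ and let $\Gamma_2$ be arbitrary. Then the following conditions are equivalent:
\begin{enumerate}
\item $\Gamma_1$ and $\Gamma_2$ are compatible.
\item $\Gamma_2$ has a tangent hull.
\end{enumerate}
\end{theorem}

A slit with a direction has a tangent hull, but the converse is false (Example \ref{ex1}). The range of $\alpha$ is optimal, since for $\alpha\in\{0,\pi\}$ both implications fail (Examples \ref{ex2} and \ref{ex3}).

The implication (2.)$\Rightarrow$(1.) is a case of the next theorem, which extends the scaling argument of \cite{BS}. Capacity can escape to infinity, so $\hcap T_j<1$ is possible. We therefore work with
\[
D(K,L):=\hcap K+\hcap L-\hcap(K\vee L).
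\]

\begin{theorem}\label{suff}
Let $\Gamma_1,\Gamma_2$ have tangent hulls $T_1,T_2$. Assume that $\hcap T_1=1$, which is automatic if $\Gamma_1$ is nontangential, or that a ray $\{\arg z=\theta\}$, $0<\theta<\pi$, separates $\eta_1$ from $\eta_2$ near $0$. Then the slits are compatible, and
\[
\dot c(0)=b_1+b_2-D\big(\sqrt{b_1}\,T_1,\sqrt{b_2}\,T_2\big).
\]
\end{theorem}

For quasislits, a direction need not be assumed for either slit. We call $\Gamma_j$ a \emph{quasislit} if an initial piece of $\eta_j$ is the image of $(0,i]$ under a quasiconformal self-map of $\Ha$ fixing $0$ and $\infty$. Quasislits are nontangential. We say that $\Gamma_1$ and $\Gamma_2$ are \emph{asymptotic} if the Hausdorff distance between $\Gamma_1^r$ and $\Gamma_2^r$ tends to $0$ as $r\to0$.

\begin{theorem}\label{quasi}
Let $\Gamma_1$ be a quasislit and let $\Gamma_2$ be nontangential. The slits are compatible if and only if at least one of the following holds:
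\begin{enumerate}
\item[(a)] $\Gamma_1$ and $\Gamma_2$ are asymptotic.
\item[(b)] $\Gamma_1$ has a direction and $\Gamma_2$ has a tangent hull.
\end{enumerate}
In case (a), $\dot c(0)=\max\{b_1,b_2\}$. In particular, two quasislits that are not asymptotic are compatible if and only if both have a direction.
\end{theorem}

\noindent\textbf{The speed of the joint flow}\medskip

The last result covers arbitrary parametrizations and completes the inequality in Theorem A.

\begin{theorem}\label{norm}
For each compatible pair there is a function $N$ on $[0,\infty)^2$ such that $\dot c(0)=N(b_1,b_2)$ for all Loewner parametrizations at $0$. For arbitrary parametrizations, $t\mapsto g_t$ is differentiable at $0$ if and only if $t\mapsto N(c_1(t),c_2(t))$ is.

A function $N$ arises from some compatible pair if and only if it is convex, positively homogeneous of degree one, and satisfies $\max\{a,b\}\le N(a,b)\le a+b$.
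\end{theorem}

\begin{remark}
One might hope that two arbitrary slits are compatible exactly when both have tangent hulls. Examples \ref{ex2} and \ref{ex3} disprove both directions. We do not obtain a geometric criterion covering all pairs. In particular, we leave open whether two compatible nontangential slits that are not asymptotic must have tangent hulls when neither is a quasislit and neither has a direction.
\end{remark}

\subsection{Organization of the paper}

The core of Theorem \ref{main} is a uniqueness theorem for the half-plane capacity.

\begin{theorem}\label{unique}
Let $0<\alpha<\pi$, and let $L_t$ be the segment from $0$ with angle $\alpha$ and capacity $t$. Let $K,\tilde K$ be hulls in $\{0<\arg z\le\alpha\}$. If $\hcap(K\vee L_t)-\hcap(\tilde K\vee L_t)$ is constant for large $t$, then $K\vee L_t=\tilde K\vee L_t$ for large $t$.
\end{theorem}

Two lemmas are used throughout. The first expresses compatibility in terms of
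\[
\Lambda(s,t):=\hcap\big(\eta_1(0,s]\cup\eta_2(0,t]\big).
\]

\begin{lemma}\label{reduce}
The slits are compatible if and only if $N(a,b):=\lim_{r\to0}\Lambda(ra,rb)/r$ exists for all $a,b\ge0$. In that case $N$ has the properties stated in the first paragraph of Theorem \ref{norm}.
\end{lemma}

The second collects properties of hulls. Most of them are known; see \cite{La} for compact hulls, and \cite{HHM,Mu2} for unbounded hulls and the continuity of $\hcap$.

\begin{lemma}\label{hulls}
Let $K,L$ be hulls and let $K_n,L_n$ be compact hulls with bounded capacities.
\begin{enumerate}
\item[a)] $K\subset\{\Im z\le2\sqrt{\hcap K}\}$. The sequence $(K_n)$ has a convergent subsequence. Limits preserve inclusions and the operation $\vee$. In particular, $K\vee L$ is a hull.
\item[b)] If $K\subset L$, then $\hcap K\le\hcap L$, with equality only for $K=L$. Moreover, $D(K,L)\ge0$ and $\operatorname{area}K\le\pi\hcap K$ for all $K,L$.
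\item[c)] Let $K\subset\{\Re z\ge x+d\}$ with $x\in\R$, $d>0$. Then $g_K$ extends analytically to $\{\Re z<x+d\}$ and, with an absolute constant $C$,
\[
|g_K(x)-x|\le\frac{\hcap K}{d},\qquad 0\le1-g_K'(x)\le\frac{\hcap K}{d^2},\qquad |g_K''(x)|\le\frac{C\hcap K}{d^3}.
\]
\item[d)] If $K_n\to K$ and the $K_n$ are uniformly bounded, then $\hcap K_n\to\hcap K$.
\item[e)] Let $K_n\to K$ and $L_n\to L$. If $\hcap K_n\to\hcap K$, or if a fixed ray $\{\arg z=\theta\}$, $0<\theta<\pi$, separates $K_n$ from $L_n$, then $D(K_n,L_n)\to D(K,L)$.
\end{enumerate}
\end{lemma}

By a), the rescalings $\Gamma^r$ of a nontangential slit are uniformly bounded, so by d) all their cluster points have capacity $1$. A slit with direction $\alpha\in(0,\pi)$ therefore has the tangent hull $L_1$. A slit with direction $0$ or $\pi$ has the empty tangent hull.

Section \ref{sec2} treats tangential slits and contains the examples. Theorems \ref{suff}, \ref{unique} and \ref{main} are proved in Section \ref{sec3}, and Theorems \ref{quasi} and \ref{norm} in Section \ref{sec4}. Lemmas \ref{reduce} and \ref{hulls} are proved in the appendix.

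\section{Applications and examples}\label{sec2}

All examples are described in $\Ha$ near $0$. The map $z\mapsto pe^{iz}$ carries them into $\Omega$.

\begin{corollary}\label{tang}
If $\Gamma_1$ has direction $0$ and $\liminf_{r\to0}\arg\eta_2(r)>0$, then the slits are compatible and $\dot c(0)=b_1+b_2$.
\end{corollary}

\begin{proof}
A ray separates the slits near $0$, and $\Gamma_1^r\to\emptyset$. Since $D(\emptyset,K)=0$ for every hull $K$, Lemma \ref{hulls} a) and e) give $a+b-\Lambda(ra,rb)/r\to0$. Now apply Lemma \ref{reduce}.
\end{proof}

Together with Theorem A and Example \ref{ex3}, this shows that directions $(\alpha_1,\alpha_2)\in[0,\pi]^2$ force compatibility exactly when $(\alpha_1,\alpha_2)\ne(0,0),(\pi,\pi)$.

\begin{example}\label{ex1}
The slit $\rho\mapsto\rho e^{i\vartheta(\rho)}$ with $\vartheta(\rho)=\frac\pi4+\frac\pi8\sin\frac1\rho$ has no direction. Its rescalings converge to a circular sector. By Theorem \ref{main} it is compatible with the vertical segment. \hfill$\bigstar$
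\end{example}

\begin{example}\label{ex2}
Now take $\vartheta(\rho)=\frac\pi4+\frac\pi8\sin\log\log\frac1\rho$. The rescaling $\Gamma^r$ is within Hausdorff distance $o(1)$ of the segment with capacity $1$ and angle $\vartheta(\sqrt r)$, so there is no tangent hull. By Theorem \ref{main}, this slit is compatible with no slit that has a direction in $(0,\pi)$. By Corollary \ref{tang}, it is compatible with every disjoint slit of direction $0$.

Since $\rho\vartheta'(\rho)$ is bounded, it is a quasislit. The slit $\rho\mapsto\rho e^{i(\vartheta(\rho)+\rho)}$ is disjoint from it and asymptotic to it. By Theorem \ref{quasi} these two slits are compatible, although neither has a tangent hull. \hfill$\bigstar$
\end{example}

The next example and the proof of Theorem \ref{norm} require the capacity of flat hulls. Put $x(s)=(3\pi s)^{1/3}$. For a function $\varphi\ge0$ on $(0,\sigma]$ let
\[
R(\varphi)=\{x(s)+iy\mid 0<s\le\sigma,\ 0<y\le x(s)^2\varphi(s)\}.
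\]

\begin{lemma}\label{flat}
Let $\varphi$ be left-continuous with $0\le\varphi\le3$, and let $\varphi(s)/s$ be nonincreasing. Then $\hcap R(\varphi)=(1+o(1))\int_0^\sigma\varphi(s)\,ds$ as $\sigma\to0$, uniformly in $\varphi$.
\end{lemma}

\begin{proof}
The area of $R(\varphi)$ is $\pi\int\varphi$, so the lower bound follows from Lemma \ref{hulls} b).

Consider a rectangle of width $w$ and height $h$ standing on $\R$. Its capacity is at most $h\lim_{y\to\infty}y\,\omega(iy)$, where $\omega$ is its harmonic measure. This bound is $(1+o(1))hw/\pi$ as $h/w\to0$.

Fix $\delta\in(0,1)$, put $s_k=\sigma(1+\delta)^{-k}$, and cover $R(\varphi)$ by the lowest possible rectangles over the intervals $[x(s_{k+1}),x(s_k)]$. Their ratios $h/w$ tend to $0$ uniformly as $\sigma\to0$. Since
\[
\sup_{[s_{k+1},s_k]}\varphi\le(1+\delta)^2\inf_{[s_{k+2},s_{k+1}]}\varphi,
\]
their total area is at most $(1+O(\delta))\pi\int\varphi$. The capacity of the part of $R(\varphi)$ to the left of $x(s_k)$ tends to $0$ as $k\to\infty$. Subadditivity now gives the upper bound.
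\end{proof}

\begin{example}\label{ex3}
Let $\varphi(s)=\frac14(2+\sin\log\log\frac1s)$, and consider the slits $s\mapsto x(s)+ix(s)^2$ and $s\mapsto x(s)+ix(s)^2\varphi(s)$. They are disjoint $C^1$ graphs with direction $0$, so both have tangent hulls.

Stop the second at $s=\sigma$ and the first at $s=r:=\sigma\varphi(\sigma)$. Joining the tips to $\R$ by vertical segments changes capacities by $O(\sigma^{4/3})$. Since $\varphi$ is slowly varying, Lemma \ref{flat} shows that each piece has capacity $(1+o(1))r$, and that the union has capacity $(1+o(1))(r+(\sigma-r)\varphi(\sigma))$. Hence
\[
\Lambda(r,r)/r=2-\varphi(\sigma)+o(1).
\]
This has no limit, so the slits are not compatible. \hfill$\bigstar$
\end{example}

\section{Proof of Theorems \ref{suff}, \ref{unique} and \ref{main}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{suff}]
For $a,b>0$, scaling gives
\begin{equation}\label{scal}
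\Lambda(ra,rb)/r=a+b-D\big(\sqrt a\,\Gamma_1^{ra},\sqrt b\,\Gamma_2^{rb}\big).
\end{equation}
By Lemma \ref{hulls} e) this converges to $a+b-D(\sqrt a\,T_1,\sqrt b\,T_2)$. The case $ab=0$ is trivial, and Lemma \ref{reduce} completes the proof.
\end{proof}

We recall how the Loewner equation changes under a conformal map; see \cite[Section 5]{LSW} and \cite[Section 4.6]{La}. Let $\eta$ be a slit in $\Ha$ parametrized by capacity. Put $\phi_t=g_{\eta(0,t]}$ and $U(t)=\phi_t(\eta(t))$, so that $\partial_t\phi_t=1/(\phi_t-U(t))$. For a hull $K$ let
\[
K_t=K\vee\eta(0,t],\qquad J_t=\phi_t\big(K_t\setminus\eta(0,t]\big),\qquad h_t=g_{J_t}.
\]
Then $J_t$ is a hull of capacity $\hcap K_t-t\le\hcap K$, and $g_{K_t}=h_t\circ\phi_t$. On a time interval where $U(t)\notin\overline{J_t}$, put
\[
\xi(t)=h_t(U(t)),\qquad q(t)=h_t'(U(t))^2.
\]
On such an interval,
\begin{equation}\label{rule1}
\frac{d}{dt}\hcap K_t=q(t),\qquad \partial_tg_{K_t}=\frac{q(t)}{g_{K_t}-\xi(t)},
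\end{equation}
\begin{equation}\label{rule2}
\partial_th_t(w)=\frac{q(t)}{h_t(w)-\xi(t)}-\frac{h_t'(w)}{w-U(t)},\qquad (\partial_th_t)(U(t))=-\tfrac32h_t''(U(t)).
\end{equation}
These formulas concern the image of a short slit under a map that is conformal and real near its base point. They do not require $K$ to be bounded.

In Theorem \ref{unique}, the hypothesis says that $K$ and $\tilde K$ give the same speed $q$. We use a maximum principle to show that they also give the same driving function $\xi$.

\begin{proof}[Proof of Theorem \ref{unique}]
Let $\eta$ be the ray with $\eta(0,t]=L_t$. We use the notation above, with tildes for the objects belonging to $\tilde K$.

\medskip\noindent 1) \emph{Estimates for large $t$.} Put $A=\sqrt{2(\pi-\alpha)/\alpha}$ and $B=2/A$. Then
\[
\phi_t^{-1}(w)=(w-A\sqrt t)^{\alpha/\pi}(w+B\sqrt t)^{1-\alpha/\pi},\qquad U(t)=(A-B)\sqrt t.
\]
The set $(K_t\setminus L_t)/\sqrt t$ lies in $\{0<\arg z\le\alpha\}$ and has height $O(t^{-1/2})$. The restriction of $\phi_1$ to the open wedge extends uniformly continuously to the closed wedge, and it maps $[0,\infty)$ onto $[A,\infty)$. So there is a $t_0$ such that $\eta(t_0)$ is higher than $K$ and $\tilde K$, and
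\[
J_t,\tilde J_t\subset\{\Re w\ge U(t)+\tfrac12B\sqrt t\}\qquad(t\ge t_0).
\]
Lemma \ref{hulls} c) gives, uniformly for real $x\le U(t)$,
\begin{equation}\label{est}
h_t(x)-x=O(t^{-1/2}),\qquad 0\le1-h_t'(x)=O(t^{-1}),\qquad h_t''(x)=O(t^{-3/2}).
\end{equation}
By \eqref{rule2}, $\xi$ is continuously differentiable and
\begin{equation}\label{xidot}
\dot\xi(t)=\frac{A-B}{2\sqrt t}+O(t^{-3/2}).
\end{equation}
The same estimates hold for $\tilde K$. After increasing $t_0$, the hypothesis and \eqref{rule1} give $q=\tilde q$ on $[t_0,\infty)$. By \eqref{est}, the function $\Delta:=\tilde\xi-\xi$ tends to $0$ at infinity.

\medskip\noindent 2) \emph{A boundary trajectory.} Fix $t_1\ge t_0$. For $t>t_1$, let $x(t)\in(-B\sqrt t,U(t))$ be the image under $\phi_t$ of the point $\eta(t_1)$, approached from the side $\arg z>\alpha$. Put
\[
X=U-x,\qquad y=h_t(x),\qquad Y=\xi-y.
\]
Then $\dot x=-1/X$ and $0<Y\le X\le A\sqrt t$. Since $\phi_t^{-1}$ has a simple critical point at $U(t)$, we have $X\asymp\sqrt{t-t_1}$ as $t\searrow t_1$. From \eqref{rule2} and its derivative in $w$ we obtain
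\begin{equation}\label{traj}
\dot y=-\frac qY,\qquad \frac d{dt}\log h_t'(x(t))=\frac1{X^2}-\frac q{Y^2}.
\end{equation}
Using \eqref{est}, \eqref{xidot} and $1/A=B/2$, we get
\[
\dot Y=\dot\xi+\frac qY\ge\frac{A-B}{2\sqrt t}+\frac1{A\sqrt t}-O(t^{-3/2})=\frac A{2\sqrt t}-O(t^{-3/2}).
\]
The error term does not depend on $t_1$. We may therefore assume that $t_0$ was chosen so that
\begin{equation}\label{mono}
\frac{dY}{dt}\ge\frac A{4\sqrt t},\qquad \frac{d\tilde Y}{dt}\ge\frac A{4\sqrt t}\qquad(t>t_1\ge t_0).
\end{equation}

\medskip\noindent 3) \emph{The maximum principle.} Suppose that $\Delta\not\equiv0$ on $[t_0,\infty)$. Interchanging $K$ and $\tilde K$ if necessary, we may assume that $\Delta$ attains a positive maximum at some $t_1\ge t_0$. Apply 2) with this $t_1$, and put
\[
v=\tilde y-y-\Delta(t_1).
\]
Then $v(t_1+)=0$, and $v(t)\to-\Delta(t_1)<0$ as $t\to\infty$ by \eqref{est}. Moreover,
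\begin{equation}\label{vdot}
\dot v=\frac qY-\frac q{\tilde Y}=\frac{q}{Y\tilde Y}\,\big(\Delta-\Delta(t_1)-v\big).
\end{equation}
Thus $\dot v<0$ wherever $v>0$, and so $v\le0$ on $(t_1,\infty)$. Now define
\[
\psi=\frac1Y+\frac1{\tilde Y},\qquad E(t)=\log\frac{\tilde h_t'(x(t))}{h_t'(x(t))}-v(t)\psi(t).
\]
By \eqref{traj} and \eqref{vdot}, the logarithm has derivative $q/Y^2-q/\tilde Y^2=\dot v\psi$. By \eqref{mono} we have $\dot\psi<0$. Hence
\begin{equation}\label{Edot}
\dot E=-v\dot\psi\le0.
\end{equation}

We claim that $E$ tends to $0$ at both ends of $(t_1,\infty)$. As $t\to\infty$, the logarithm tends to $0$ by \eqref{est}, $v$ is bounded, and $\psi\to0$ by \eqref{mono}. As $t\searrow t_1$, the four quantities
\[
h_t'(x),\qquad\tilde h_t'(x),\qquad Y/X,\qquad\tilde Y/X
\]
all tend to $\sqrt{q(t_1)}$, because $q(t_1)=\tilde q(t_1)$. So the logarithm tends to $0$, and $\dot v=o(1/X)$ by \eqref{vdot}. It follows that $v=o(\sqrt{t-t_1})$ and $v\psi\to0$. This proves the claim.

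Now \eqref{Edot} forces $v\equiv0$, which contradicts $v(t)\to-\Delta(t_1)$. Therefore $\xi=\tilde\xi$ on $[t_0,\infty)$.

\medskip\noindent 4) \emph{Conclusion.} Write $G=g_{K_{t_0}}$ and $\tilde G=g_{\tilde K_{t_0}}$. By \eqref{rule1}, the slits $t\mapsto G(\eta(t))$ and $t\mapsto\tilde G(\eta(t))$, $t>t_0$, are generated by the same Loewner equation. Hence they agree at each time $t$. The maps $G^{-1}$ and $\tilde G^{-1}$ then agree on an arc in $\Ha$, and so on all of $\Ha$. This gives $K_{t_0}=\tilde K_{t_0}$, and hence $K_t=\tilde K_t$ for all $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{suff}, only (1.)$\Rightarrow$(2.) remains. Let the slits be compatible, and let $\mathcal C$ be the set of cluster points of $\Gamma_2^r$ as $r\to0$. By Lemma \ref{hulls} a), it suffices to show that $\mathcal C$ has only one element.

\medskip\noindent 1) For each $\eps>0$, an initial arc of $\eta_1$ cuts a small half-disk around $0$ into two parts. One lies in $\{\arg z<\alpha+\eps\}$ and the other in $\{\arg z>\alpha-\eps\}$. An initial arc of $\eta_2$ lies in one of them. So, after a reflection if necessary, $\limsup_{r\to0}\arg\eta_2(r)\le\alpha$. Every $K\in\mathcal C$ is then contained in $\{0<\arg z\le\alpha\}$.

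Since $\sqrt t\,\Gamma_1^{rt}\to L_t$ without loss of capacity, \eqref{scal} and Lemma \ref{hulls} e) give
\begin{equation}\label{resp}
\hcap(K\vee L_t)-\hcap K=N(t,1)-1\qquad(K\in\mathcal C,\ t>0).
\end{equation}
Let $W=\{0<\arg z<\alpha\}$, and let $V$ be the component of $W\setminus K$ that contains $W\cap\{\Im z>2\}$. For large $t$ we have $V=W\setminus(K\vee L_t)$. By \eqref{resp} and Theorem \ref{unique}, $V$ is the same for all $K\in\mathcal C$. In particular, the set $S:=W\cap\partial V$ is contained in every element of $\mathcal C$.

\medskip\noindent 2) Let $K=\lim\Gamma_2^{r_n}\in\mathcal C$ and $0<\lambda\le1$. Along a subsequence, $\Gamma_2^{\lambda^2r_n}$ converges to some $K'\in\mathcal C$. From $\lambda\Gamma_2^{\lambda^2r_n}\subset\Gamma_2^{r_n}$ we get $\lambda S\subset\lambda K'\subset K$. On the other hand, for $z\in W\setminus V$ the half-line $\{\mu z\mid\mu\ge1\}$ meets $V$, and so it meets $S$. Therefore
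\[
W\setminus V\subset\bigcup_{0<\lambda\le1}\lambda S\subset K\cap W\subset W\setminus V.
\]
Thus $K\cap W$ does not depend on $K$, and it is invariant under multiplication by $\lambda\in(0,1]$.

\medskip\noindent 3) It remains to determine the part of $K$ on the ray $\{\arg z=\alpha\}$. Let $z\notin K$ be a point of this ray. By the invariance just proved, no point $\mu z$ with $\mu\ge1$ is a limit of points of $K\cap W$. So $K\cap\{\mu z\mid\mu\ge1\}$ is a compact subset of $\Ha$ which is relatively open in $K$. It is empty because $\Ha\setminus K$ is simply connected.

Hence $K$ meets the ray in a segment $L_\tau$, $\tau\ge0$. By Lemma \ref{hulls} b) and \eqref{resp}, $L_t\subset K$ holds if and only if $N(t,1)=1$. So $\tau$ does not depend on $K$ either.
\end{proof}

\section{Proof of Theorems \ref{quasi} and \ref{norm}}\label{sec4}

For the slit $\eta_1$, define $\phi_t$ and $U$ as in Section \ref{sec3}. Let $x_-(t)<U(t)<x_+(t)$ be the two images of $0$ under $\phi_t$, and put $Y=x_+-U$. Then
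\begin{equation}\label{UY}
U(t)=\int_0^t\frac{d\tau}{Y(\tau)}-Y(t).
\end{equation}
We need some standard properties of quasislits.

\begin{lemma}\label{qs}
Let $\Gamma_1$ be a quasislit. Then $\Gamma_1$ is nontangential, and every cluster point of $\Gamma_1^r$ is a slit. For small $t$, the functions $U$ and $Y$ are H\"older continuous with exponent $1/2$, and $Y(t)\asymp|\eta_1(t)|\asymp\sqrt t$.
\end{lemma}

\begin{proof}
Write $\eta_1(t)=Q(iy_t)$, where $Q$ is quasiconformal and is extended to the plane by reflection. Since $Q$ is quasisymmetric, $\Im\eta_1(t)\asymp|\eta_1(t)|\asymp\diam\eta_1(0,t]$, and these quantities are then comparable to $\sqrt t$. So the maps $z\mapsto Q(y_rz)/\sqrt r$ form a normal family with quasiconformal limits. This shows that the cluster points are slits.

The H\"older continuity of $U$ is a theorem of Marshall and Rohde \cite{MR}; see \cite[Theorem 1]{Li} for the half-plane version.

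The maps $w\mapsto\phi_t(Q(y_t\sqrt{w^2-1}))$ are uniformly quasiconformal self-maps of $\Ha$. They fix $\infty$ and send $-1,0,1$ to $x_-,U,x_+$. Hence $Y\asymp x_+-x_-$. The Loewner equation gives $\frac d{dt}(x_+-x_-)\ge4/(x_+-x_-)$, so $x_+-x_-\ge\sqrt{8t}$. This is the lower bound for $Y$. The upper bound and the H\"older continuity of $Y$ follow from \eqref{UY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
The sets $\Gamma_1^r,\Gamma_2^r$ lie in a bounded sector whose closure meets $\R$ only at $0$. So Lemma \ref{hulls} d) applies to them. Also, for these sets, convergence to a slit is equivalent to Hausdorff convergence.

If (b) holds, the slits are compatible by Theorem \ref{main}. Suppose that (a) holds. Whenever $\Gamma_1^{r_n}$ converges, $\Gamma_2^{r_n}$ converges to the same slit. Hence $\Lambda(r,r)/r\to1$, and by monotonicity $\Lambda(ra,rb)/r\to\max\{a,b\}$.

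Conversely, let the slits be compatible. There are two cases.

\medskip\noindent 1) \emph{$N(a,1)=a$ for some $a>0$.} Then $a\ge1$. Any sequence $r_n\to0$ has a subsequence along which
\[
\sqrt a\,\Gamma_1^{ar_n}\to L,\qquad\Gamma_1^{r_n}\to L',\qquad\Gamma_2^{r_n}\to K.
\]
Here $L$ is a slit and $\hcap(K\vee L)=a=\hcap L$, so $K\subset L$. Thus $K$ and $L'$ are both initial arcs of $L$ with capacity $1$. Hence $K=L'$, and (a) holds.

\medskip\noindent 2) \emph{$N(a,b)>a$ for all $a,b>0$.} By symmetry we may assume that the slit $J=\phi_t(\eta_2(0,s])$ starts at $x_+(t)$. Put
\[
m(t,s)=\hcap J=\Lambda(t,s)-t\in(0,s].
\]
The diameter of a slit is comparable to its harmonic measure from infinity, $\lim_{y\to\infty}y\,\omega(iy)$; see \cite[p.~74]{La}. By conformal invariance, this quantity is no larger for $J$ than for $\eta_2(0,s]$. Hence $\diam J=O(\sqrt s)$. By \cite[Proposition 3.46]{La},
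\[
g_J(z)=z+\frac{m}{z-x_+}+O\Big(\frac{m\diam J}{|z-x_+|^2}\Big)\qquad\text{for }|z-x_+|\ge2\diam J.
\]
Let $s/t$ be small. Since $Y\asymp\sqrt t$, Cauchy's estimate gives $g_J'(U)=1-mY^{-2}(1+O(\sqrt{s/t}))$. By \eqref{rule1} we have $\partial_tm=g_J'(U)^2-1$, and so
\[
-\partial_t\log m(t,s)=\frac2{Y(t)^2}\Big(1+O\big(\sqrt{s/t}\big)\Big).
\]
Fix $\lambda>1$, take $s=\eps r$, and integrate over $r\le t\le\lambda r$. This gives
\[
2\int_r^{\lambda r}\frac{dt}{Y(t)^2}=\log\frac{m(r,\eps r)}{m(\lambda r,\eps r)}+O(\sqrt\eps),
\]
uniformly for small $r$. As $r\to0$, the quotient on the right tends to the positive number $(N(1,\eps)-1)/(N(\lambda,\eps)-\lambda)$. Since $\eps$ is arbitrary, the limit
\[
I(\lambda)=\lim_{r\to0}\int_r^{\lambda r}Y(t)^{-2}\,dt
\]
exists. It is positive and increasing in $\lambda$, and $I(\lambda\lambda')=I(\lambda)+I(\lambda')$. Hence $I(\lambda)=\rho\log\lambda$ for some $\rho>0$.

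By Lemma \ref{qs}, the functions $t\mapsto Y(rt)/\sqrt r$ on $[1,2]$ are equicontinuous and bounded away from $0$ and $\infty$. Each cluster point $Z$ satisfies $\int_1^\lambda Z^{-2}=\rho\log\lambda$, so $Z(t)=\sqrt{t/\rho}$. Thus $Y(t)/\sqrt t$ converges as $t\to0$. By \eqref{UY}, $U(t)/\sqrt t$ converges to some $\kappa\in\R$.

The driving function $U(rt)/\sqrt r$ of $\Gamma_1^r$ therefore converges uniformly on $[0,1]$ to $\kappa\sqrt t$. The latter generates a segment with some angle $\alpha\in(0,\pi)$. Uniform convergence of driving functions implies kernel convergence \cite[Section 4.7]{La}, so $\Gamma_1^r$ converges to this segment, also in the Hausdorff sense. Since $|\eta_1(r)|\asymp\sqrt r$, we get $\arg\eta_1(r)\to\alpha$. Now Theorem \ref{main} shows that (b) holds.

\medskip
The statement about two quasislits follows by interchanging their roles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
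The first paragraph of the theorem is contained in Lemma \ref{reduce}.

\medskip\noindent 1) \emph{Necessity.} Homogeneity and the two bounds are clear. For convexity we use the classical argument for homogeneous submodular functions. Let $n(x)=N(x,1)$ and $\lambda>1$. Inequality \eqref{strong} of the appendix passes to $N$. Applied to the points $(x,1)$ and $(\lambda x,\lambda)$, it gives
\[
n(x)\le\frac1{1+\lambda}\,n(\lambda x)+\frac\lambda{1+\lambda}\,n(x/\lambda).
\]
The same weighted mean of $\lambda x$ and $x/\lambda$ is $x$. Since $n$ is continuous and $\lambda$ can be arbitrarily close to $1$, $n$ is convex. Hence so is $N$.

\medskip\noindent 2) \emph{Construction of the slits.} Let $N$ have the stated properties. The function $d(s,t)=s+t-N(s,t)$ is concave and homogeneous, and $0\le d\le\min\{s,t\}$. Therefore
\[
d(s,t)=\int_0^sk(\sigma/t)\,d\sigma
\]
with a nonincreasing function $k\colon(0,\infty)\to[0,1]$, and $\beta:=1-\int_0^\infty k\ge0$. For small $s,t>0$ put
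\[
P(s,t)=(1-3s^{1/4})\Big(\frac1{s^2}\int_s^{s+s^2}k(\sigma/t)\,d\sigma+\beta\sqrt t+t\Big).
\]
This function is positive, continuous, nonincreasing in $s$ and strictly increasing in $t$. We have $P\le1+2\sqrt t$, and $P<1$ if $s\ge t^2$. Since $k(u)\le1/u$, we also have $P\le t/s+2\sqrt t$.

Choose a continuous function $S$ with $t^2\le S(t)\le\sqrt t$, such that $S(1/n)=n^{-2}$ for even $n$ and $S(1/n)=n^{-1/2}$ for odd $n$. With $x(s)$ as in Lemma \ref{flat}, define
\[
\zeta_1(s)=x(s)+ix(s)^2,\qquad \zeta_2(t)=x(S(t))+ix(S(t))^2P(S(t),t).
\]
The curve $\zeta_2$ is simple because $P$ is strictly increasing in $t$, and it lies strictly below the parabola $\zeta_1$. So we have two disjoint slits starting at $0$.

\medskip\noindent 3) \emph{Their capacity.} Let $E_r=\zeta_1(0,ar]\cup\zeta_2(0,br]$. We claim that
\begin{equation}\label{claim}
\hcap E_r=rN(a,b)+o(r)\qquad(a,b\ge0).
\end{equation}
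For $b=0$ this was seen in Example \ref{ex3}, so let $b>0$. For $t=(b+o(1))r$ put
\[
\varphi_t(s)=\max\{\mathbf 1_{(0,ar]}(s),P(s,t)\},\qquad0<s\le\sqrt t.
\]
Lemma \ref{flat} and dominated convergence give
\begin{equation}\label{prof}
\frac{\hcap R(\varphi_t)}r\to a+\int_a^\infty k(\sigma/b)\,d\sigma+\beta b=a+b-d(a,b)=N(a,b).
\end{equation}
Since $E_r\subset R(\varphi_{br})$, this proves the upper bound in \eqref{claim}.

For the lower bound, choose $n$ with $1/n\le br<1/(n-1)$ and put $t=1/(n+1)$. A subarc of $\zeta_2[t,1/n]$ crosses the vertical strip corresponding to $n^{-2}\le s\le\sqrt t$, at height at least $x(s)^2P(s,t)$. Join its two ends and the point $\zeta_1(ar)$ to $\R$ by vertical segments. Their lengths are $O(r^{4/3})$, $O(r^{5/6})$ and $O(r^{2/3})$. Add also a half-disk of radius $O(r^{2/3})$ which covers the part of $R(\varphi_t)$ with $s\le n^{-2}$.

These four sets have total capacity $o(r)$, and the hull they generate together with $E_r$ contains $R(\varphi_t)$. Subadditivity and \eqref{prof} give the lower bound in \eqref{claim}.

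Taking $a=0$ or $b=0$ in \eqref{claim}, we see that the parameters of $\zeta_1$ and $\zeta_2$ are asymptotic to their capacities. Since $\Lambda$ is Lipschitz continuous, \eqref{claim} gives $\Lambda(ra,rb)/r\to N(a,b)$. Lemma \ref{reduce} completes the proof.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Lemma \ref{reduce}]
Let $s\le s'$ and $t\le t'$. Mapping out $\eta_1(0,s]\cup\eta_2(0,t]$ and using subadditivity, we get
\begin{equation}\label{strong}
\Lambda(s',t')+\Lambda(s,t)\le\Lambda(s',t)+\Lambda(s,t').
\end{equation}
Since $\Lambda(s,0)=\Lambda(0,s)=s$, the increasing function $\Lambda$ is $1$-Lipschitz in each variable.

Let $\eta_j(s_j(t))$ be the point corresponding to $\gamma_j(t)$. By \cite[Theorem 5 and Lemma 22]{BS}, if one of the functions
\[
t\mapsto g_t,\qquad t\mapsto c(t),\qquad t\mapsto\Lambda(s_1(t),s_2(t))
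\]
is differentiable at $0$, then all three are, and the third has derivative $2\dot c(0)$. The cited lemma also covers a single slit in $\D$. Applied to the parametrization with $c_j(t)=t$, it gives $s_j=(2+o(1))c_j$, a relation which does not depend on the parametrization.

For $a,b>0$, parametrizations with $s_1(t)=at$ and $s_2(t)=bt$ near $0$ are thus Loewner parametrizations at $0$. So compatibility implies that $N(a,b)$ exists. For $ab=0$ it exists trivially.

Conversely, suppose that $N$ exists. The Lipschitz bound makes the convergence locally uniform, and $N(a,b)\ge\max\{a,b\}$. Hence $\Lambda=(1+o(1))N$ at the origin. Since $N$ is monotone and homogeneous,
\[
\Lambda(s_1(t),s_2(t))=(2+o(1))\,N(c_1(t),c_2(t))
\]
for all parametrizations. The remaining assertions follow from this and the continuity of $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hulls}]
a) A compact hull has the Nevanlinna representation
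\begin{equation}\label{nev}
g_K^{-1}(w)=w+\int_\R\frac{\nu_K(dx)}{x-w},\qquad\nu_K(\R)=\hcap K,
\end{equation}
with a positive measure $\nu_K$. The measures $\nu_{K_n}$ have a vaguely convergent subsequence. Along it, the maps $g_{K_n}^{-1}$ converge locally uniformly to a univalent map of the same form. By Carath\'eodory's kernel theorem this subsequence of $(K_n)$ converges, and \eqref{nev} holds for all hulls. The bound on the height follows from $|g_K^{-1}(w)-w|\le\hcap K/\Im w$ and Rouch\'e's theorem. Kernel convergence clearly preserves inclusions.

Let $K_n\to K$, $L_n\to L$ and $V=\Ha\setminus(K\vee L)$. A compact connected subset of $V$ containing a point of large imaginary part eventually avoids $K_n\cup L_n$, and hence also $K_n\vee L_n$. A point of $\partial V\cap\Ha$ lies on the boundary of $\Ha\setminus K$ or of $\Ha\setminus L$, so it is a limit of points of $K_n\cup L_n$. Thus $K_n\vee L_n\to K\vee L$.

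\medskip
b) Put $u_K(z)=\Im(z-g_K(z))$ on $\Ha\setminus K$ and $u_K(z)=\Im z$ on $K$. This function is bounded, continuous and superharmonic, and $0\le u_K\le\Im z$. It is therefore the potential of a measure $\mu$ on $K$ with respect to the Green function
\[
G(z,\zeta)=\frac1{4\pi}\log\Big(1+\frac{4\Im z\Im\zeta}{|z-\zeta|^2}\Big).
\]
Letting $z=iy\to\infty$ gives $\pi\hcap K=\int\Im\zeta\,d\mu$. We have $\pi G(z,\zeta)\le\Im z\Im\zeta/|z-\zeta|^2$ and $\int_\R G(x+iy,\zeta)\,dx=\min\{y,\Im\zeta\}$. It follows that
\begin{equation}\label{pot}
u_K(z)\le\frac{\hcap K\cdot\Im z}{\dist(z,K)^2},\qquad\hcap K=\frac1\pi\int_\R u_K(x+iy)\,dx\quad(y>2\sqrt{\hcap K}).
\end{equation}
The maximum principle gives
\begin{equation}\label{maxp}
\max\{u_K,u_L\}\le u_{K\vee L}\le u_K+u_L.
\end{equation}
Monotonicity and $D\ge0$ follow by integration. If $K\subset L$ have the same capacity, then $u_K=u_L$ for large $\Im z$, so $g_K^{-1}=g_L^{-1}$ and $K=L$. Finally,
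\[
\operatorname{area}K\le\int_\Ha|\nabla u_K|^2=\int u_K\,d\mu=\pi\hcap K.
\]

c) The extension is given by Schwarz reflection. Since $1-g_K'(x)=\lim_{y\to0}u_K(x+iy)/y$, the second estimate follows from \eqref{pot}. So $g_K$ maps $(-\infty,x+d)$ onto a half-line, which carries no mass of $\nu_K$. By \eqref{nev}, $g_K(x')-x'\to0$ as $x'\to-\infty$. Integrating the second estimate now gives the first. The third follows from the bound $|\Im(g_K(z)-z)|\le2\hcap K/d$ on the disk $|z-x|\le d/2$.

\medskip
d) Fix a sufficiently high horizontal line. On this line, $u_{K_n}\to u_K$ pointwise. By \eqref{pot}, the functions $u_{K_n}$ are dominated there by $C/(1+x^2)$, so their integrals converge.

\medskip
e) The number $\pi D(K_n,L_n)$ is the integral of $u_{K_n}+u_{L_n}-u_{K_n\vee L_n}$ over such a line. The integrand converges pointwise by a). By \eqref{maxp}, it lies between $0$ and $\min\{u_{K_n},u_{L_n}\}$. If $\hcap K_n\to\hcap K$, then $u_{K_n}\to u_K$ in $L^1$ by Scheff\'e's lemma. If a ray separates $K_n$ from $L_n$, then $\min\{u_{K_n},u_{L_n}\}\le C/(1+x^2)$ by \eqref{pot}. In both cases we may pass to the limit under the integral.
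\end{proof}

\end{document}
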